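\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{A criterion of extremality for Bosonic linear channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which Bosonic linear (quasi-free) channels $W(z)\mapsto f(z)W(Kz)$ are extreme among all channels. For finitely many modes this happens if and only if the noise state $f$ is pure and has no zeros on the skew-orthogonal complement of $\mathrm{Ker}\,K$. No nondegeneracy or smoothness is required. This proves a conjecture of Holevo for finitely many modes and disproves a conjecture of Sabapathy and Winter on photon-added channels. We also obtain a necessary and sufficient condition on CCR-algebras of arbitrary dimension, and show that a Gaussian channel with any number of modes is extreme, in any representation, exactly when its noise is minimal. Finally, we show that the finite-mode criterion fails in the Fock space of infinitely many modes, already for a beam splitter.
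\end{abstract}

\section{Extremality in terms of the noise state}

By a \textit{phase space} we mean a real vector space $Z$, of any dimension, with an antisymmetric bilinear form $\Delta$. The form may be degenerate, which allows for classical variables. The CCR-algebra $\mathfrak{A}(Z,\Delta)$ is the universal $C^*$-algebra generated by unitaries $W(z)$, $z\in Z$, with
\[
W(z)W(z')=e^{\frac{i}{2}\Delta(z,z')}W(z+z').
\]
It has a faithful tracial state $\tau$ such that $\tau(W(z))=0$ for $z\neq0$, see \cite{mstv}. States are identified with their characteristic functions. A \textit{channel} is a unital completely positive map. It is called \textit{extreme} if it is an extreme point of the set of all channels between the same two algebras.

Let $\mathfrak{A}_A,\mathfrak{A}_B$ be the CCR-algebras of the input $(Z_A,\Delta_A)$ and of the output $(Z_B,\Delta_B)$. For a linear map $K:Z_B\to Z_A$ put $\Delta_K(z,z')=\Delta_B(z,z')-\Delta_A(Kz,Kz')$. The formula
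\begin{equation}
\Phi[W_B(z)]=f(z)W_A(Kz) \label{lin}
\end{equation}
defines a channel $\Phi:\mathfrak{A}_B\to\mathfrak{A}_A$ precisely when $f$ is a state of $\mathfrak{A}(Z_B,\Delta_K)$ \cite{dvv1}. Such channels are called \textit{linear} or quasi-free, and $f$ is the \textit{noise state} \cite{dw}.

Purity of $f$ is necessary for extremality. Its sufficiency for some special $K$ goes back to Demoen, Vanheuverzwijn and Verbeure \cite{dvv2}. Holevo \cite{hol} proved extremality for finite-mode systems when $\Delta_K$ is nondegenerate and $f$ is pure, nowhere zero and $L^2$-differentiable to the order $\dim Z_B$. Under the same nondegeneracy he deduced that Gaussian channels with minimal noise are extreme, a question raised for one mode in \cite{iss}. He also conjectured that a similar result holds on the CCR-algebra without nondegeneracy. Sabapathy and Winter \cite{sw} conjectured that the one-mode channels remain extreme when the vacuum of the environment is replaced by a number state. The closest necessary and sufficient condition known to us concerns covariant phase space observables, and is due to Heinosaari and Pellonp\"a\"a \cite{hp}.

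We give such a condition for all linear channels on CCR-algebras (Theorem 1). For finitely many modes it becomes a condition on the zeros of $f$, which also decides extremality among normal channels (Theorem 2). The analytic tool for the last step is Werner's operator version of Wiener's theorem \cite{wer} (see Appendix). Theorem 3 settles the Gaussian case for any number of modes, and Theorem 4 shows that Theorem 2 has no extension to infinitely many modes.

Let $(W_D,\mathcal{H}_D,\psi)$ be the GNS representation of $f$, so that $f(z)=\langle\psi|W_D(z)\psi\rangle$, and write $\psi_z=W_D(z)\psi$. Let $\pi$ be a unital representation of $\mathfrak{A}_A$ in $\mathcal{H}_A\neq0$; we keep the notation $W_A(a)$ for $\pi(W_A(a))$. The operators
\[
U(z)=W_A(Kz)\otimes W_D(z)
\]
define a representation $U$ of $\mathfrak{A}_B$, and the channel $\pi\circ\Phi:\mathfrak{A}_B\to\mathfrak{B}(\mathcal{H}_A)$ has the form
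\[
\pi\circ\Phi[X]=V^*U(X)V,\qquad V\xi=\xi\otimes\psi .
\]
Since $U(z)V\mathcal{H}_A=\mathcal{H}_A\otimes\psi_z$, this Stinespring representation is minimal. Denote by $U'$ the commutant of $U$. We use two results of Arveson (\cite{ar}, Theorems 1.4.2 and 1.4.6):

\begin{enumerate}
\item[(A1)] $Y\mapsto V^*U(\cdot)YV$ is an affine bijection of $\{Y\in U':0\leq Y\leq I\}$ onto the set of completely positive maps dominated by $\pi\circ\Phi$;
\item[(A2)] $\pi\circ\Phi$ is extreme if and only if $Y\in U'$ and $V^*YV=0$ imply $Y=0$.
\end{enumerate}

If $\pi$ is faithful and $\pi\circ\Phi$ is extreme, then clearly $\Phi$ is extreme. Suppose next that $\mathfrak{A}_B$ acts irreducibly in a space $\mathcal{H}_B$ and $U$ is a multiple of that representation. By the Stone--von Neumann theorem, this is so for a finite-mode quantum output, a regular $\pi$ and a continuous $f$. Then $\pi\circ\Phi$ extends to a normal channel $\mathfrak{B}(\mathcal{H}_B)\to\mathfrak{B}(\mathcal{H}_A)$ with the same $V$ and the same commutant. Maps dominated by a normal map are normal. Hence \textit{the extension is extreme among normal channels if and only if $\pi\circ\Phi$ is extreme.}

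For a bounded operator $Y$ in $\mathcal{H}_A\otimes\mathcal{H}_D$ and $u,v\in\mathcal{H}_D$, define the operator $Y_{u,v}$ in $\mathcal{H}_A$ by $\langle\xi|Y_{u,v}\xi'\rangle=\langle\xi\otimes u|Y(\xi'\otimes v)\rangle$. Then $V^*YV=Y_{\psi,\psi}$, and $Y\in U'$ means that
\begin{equation}
Y_{u,v}=W_A(Kz)^*\,Y_{W_D(z)u,\,W_D(z)v}\,W_A(Kz),\qquad z\in Z_B. \label{cov}
\end{equation}
The \textit{Berezin transform} of $X\in\mathfrak{B}(\mathcal{H}_D)$ is the function $\beta[X](z)=\langle\psi_z|X\psi_z\rangle$ on $Z_B$.

\medskip
\textbf{Proposition 1.} \textit{The channel $\pi\circ\Phi$ is extreme for every representation $\pi$ if and only if $\beta$ is injective on the commutant $W_D(\mathrm{Ker}\,K)'$.}

\textit{Proof.} Assume injectivity, and let $Y\in U'$, $V^*YV=0$. By (\ref{cov}), $Y_{\psi_z,\psi_z}=0$ for all $z$. Fix $\xi,\xi'\in\mathcal{H}_A$ and define $X$ by $\langle u|Xv\rangle=\langle\xi|Y_{u,v}\xi'\rangle$. Then $\beta[X]=0$, while (\ref{cov}) with $z\in\mathrm{Ker}\,K$ gives $X\in W_D(\mathrm{Ker}\,K)'$. Thus $X=0$. Hence $Y=0$, and (A2) applies.

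Conversely, let $0\neq X\in W_D(\mathrm{Ker}\,K)'$ and $\beta[X]=0$. Take $\mathcal{H}_A=\ell^2(Z_A)$ with $W_A(a)\delta_b=e^{\frac i2\Delta_A(a,b)}\delta_{a+b}$. For $b=Kz$ the operator $X_b=W_D(z)XW_D(z)^*$ depends only on $b$. The nonzero operator $Y=\sum_{b\in\mathrm{Ran}\,K}|\delta_b\rangle\langle\delta_b|\otimes X_b$ belongs to $U'$, and $V^*YV=0$ because $\langle\psi|X_b\psi\rangle=\beta[X](-z)$. $\square$

\section{Extremality on the CCR-algebra}

In this section $f$ need not be continuous. For $a\in Z_A$ denote by $\mathfrak{S}_a$ the space of bounded operators $S$ in $\mathcal{H}_D$ such that
\begin{equation}
SW_D(z)=e^{-i\Delta_A(a,Kz)}W_D(z)S,\qquad z\in Z_B. \label{Sa}
\end{equation}
A unitary $S\in\mathfrak{S}_a$ takes $\psi$ to a vector representing the displaced state $f_a(z)=e^{i\Delta_A(a,Kz)}f(z)$. So the following condition says that $f$ is pure and that no $f_a$ is both equivalent to $f$ and orthogonal to it.

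\medskip
\textbf{Theorem 1.} \textit{The channel (\ref{lin}) is extreme if and only if $f$ is pure and $\langle\psi|S\psi\rangle\neq0$ for all $a\in Z_A$ and all unitary $S\in\mathfrak{S}_a$. If this condition fails, then $\pi\circ\Phi$ is not extreme for any representation $\pi$.}

\textit{Proof.} The condition is equivalent to the implication
\begin{equation}
a\in Z_A,\quad S\in\mathfrak{S}_a,\quad\langle\psi|S\psi\rangle=0\quad\Longrightarrow\quad S=0. \label{crit}
\end{equation}
Indeed, for $a=0$ this says that the commutant of $W_D$ is one-dimensional, i.e.\ that $f$ is pure. In that case $S^*S$ and $SS^*$ are scalars for each $S\in\mathfrak{S}_a$, so $S$ is a multiple of a unitary.

Suppose that $S$ violates (\ref{crit}). In any representation $\pi$, the operator $Y=W_A(a)\otimes S$ is nonzero, lies in $U'$ by (\ref{Sa}), and satisfies $V^*YV=0$. Let $Y_1\neq0$ be a real multiple of $Y+Y^*$ or of $i(Y-Y^*)$ with $\|Y_1\|\leq1$. By (A1),
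\[
\Phi_\pm[X]=V^*U(X)(I\pm Y_1)V
\]
are two distinct channels with the mean $\pi\circ\Phi$. Moreover, $\Phi_\pm[W_B(z)]$ is a linear combination of $W_A(Kz)$, $W_A(Kz+a)$ and $W_A(Kz-a)$. Thus $\Phi_\pm$ take values in $\pi(\mathfrak{A}_A)$. Choosing $\pi$ faithful, we see that $\Phi$ is not extreme either.

Now assume (\ref{crit}), and let $\Phi=\frac12(\Phi_1+\Phi_2)$ with channels $\Phi_j:\mathfrak{A}_B\to\mathfrak{A}_A$. Represent $\mathfrak{A}_A$ faithfully. By (A1) there is $Y\in U'$ with $\Phi_1-\Phi=V^*U(\cdot)YV$, and $Y_{\psi,\psi}=0$ by unitality. Since
\[
(\Phi_1-\Phi)[W_B(z)]=W_A(Kz)\,Y_{\psi_{-z},\psi},
\]
all the operators $Y_{\psi_z,\psi}$ belong to $\mathfrak{A}_A$. By (\ref{cov}) the same is true of all $Y_{\psi_z,\psi_{z'}}$, and by cyclicity of $\psi$ it is true of all $Y_{u,v}$. We may therefore define bounded operators $S_a$ in $\mathcal{H}_D$ by
\[
\langle u|S_av\rangle=\tau\bigl(W_A(a)^*Y_{u,v}\bigr),\qquad a\in Z_A .
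\]
Insert (\ref{cov}) here, and use the trace property together with
\[
W_A(Kz)W_A(a)^*W_A(Kz)^*=e^{i\Delta_A(a,Kz)}W_A(a)^* .
\]
This gives $S_a=e^{i\Delta_A(a,Kz)}W_D(z)^*S_aW_D(z)$, that is, $S_a\in\mathfrak{S}_a$. Also $\langle\psi|S_a\psi\rangle=0$, so $S_a=0$ for every $a$. The Weyl operators span a dense subspace of $\mathfrak{A}_A$, whence $\tau(Y_{u,v}^*Y_{u,v})=0$. As $\tau$ is faithful, $Y=0$ and $\Phi_1=\Phi$. $\square$

\medskip
For a finite-dimensional output the spaces $\mathfrak{S}_a$ can be found explicitly. Put $Z_0=\mathrm{Ker}\,\Delta_K$ and
\[
M=\{w\in Z_B:\ \Delta_K(w,\cdot)=\Delta_A(a,K\,\cdot)\ \text{for some }a\in Z_A\}\supseteq Z_0 .
\]

\textbf{Corollary 1.} \textit{Let $\dim Z_B<\infty$. Then $\Phi$ is extreme if and only if $f$ is pure and has no zeros on $M$.}

\textit{Proof.} We may assume that $f$ is pure, so that $W_D(z)$ is a scalar for $z\in Z_0$. Let $\ell(z)=-\Delta_A(a,Kz)$. If $\ell$ does not vanish on $Z_0$, then $e^{i\ell(z)}\neq1$ for some $z\in Z_0$, and (\ref{Sa}) forces $\mathfrak{S}_a=0$. Otherwise $\ell=\Delta_K(w,\cdot)$ for some $w\in M$, and every $w\in M$ arises in this way. Then $W_D(w)\in\mathfrak{S}_a$, and by irreducibility it spans $\mathfrak{S}_a$. Finally, $\langle\psi|W_D(w)\psi\rangle=f(w)$. $\square$

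\medskip
In particular, a pure and nowhere vanishing $f$ gives an extreme channel for every $K$. This proves the conjecture of \cite{hol} whenever $\dim Z_B<\infty$. Without this restriction the condition of Theorem 1 cannot be replaced by the absence of zeros; see the Remark in Section 5.

\section{The case of finitely many modes}

Let now $\dim Z_B<\infty$ and let $\Delta_A$ be nondegenerate. Then the functionals $\Delta_A(a,K\,\cdot)$ are exactly those that vanish on $\mathrm{Ker}\,K$. Since $\Delta_K(w,z)=\Delta_B(w,z)$ for $z\in\mathrm{Ker}\,K$, we have
\begin{equation}
M=(\mathrm{Ker}\,K)^\perp=\{w\in Z_B:\ \Delta_B(w,z)=0\ \text{for all }z\in\mathrm{Ker}\,K\}. \label{M}
\end{equation}
Write $Z_B=Z_0\oplus Z_1$, so that $\Delta_K$ is nondegenerate on $Z_1$. If $f$ is pure and continuous, then $W_D$ is scalar on $Z_0$, and on $Z_1$ it is the Schr\"odinger representation of $(Z_1,\Delta_K)$.

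\medskip
\textbf{Theorem 2.} \textit{Let $\dim Z_B<\infty$, let $\Delta_A$ be nondegenerate and let $f$ be continuous. The following are equivalent:}
\begin{enumerate}
\item \textit{$f$ is pure and has no zeros on $(\mathrm{Ker}\,K)^\perp$;}
\item \textit{$\Phi$ is extreme;}
\item \textit{$\pi\circ\Phi$ is extreme for some representation $\pi$;}
\item \textit{$\pi\circ\Phi$ is extreme for every representation $\pi$.}
\end{enumerate}
\textit{In particular, a linear channel $\mathfrak{B}(\mathcal{H}_B)\to\mathfrak{B}(\mathcal{H}_A)$ between finite-mode Bosonic systems is extreme among normal channels if and only if condition 1 holds.}

\textit{Proof.} The implication $4\Rightarrow3$ is trivial, $3\Rightarrow2$ is part of Theorem 1, and $2\Rightarrow1$ follows from Corollary 1 and (\ref{M}). Assume condition 1 and consider
\[
\mathfrak{L}=\{X\in W_D(\mathrm{Ker}\,K)':\ \beta[X]=0\}.
\]
This is a weak-$*$ closed subspace, invariant under all the maps $X\mapsto W_D(z)^*XW_D(z)$. If $\mathfrak{L}\neq0$, then by Lemma 4 of the Appendix it contains an operator $W_D(w)$. This operator commutes with $W_D(\mathrm{Ker}\,K)$, so $w\in(\mathrm{Ker}\,K)^\perp$. But $f(w)=\beta[W_D(w)](0)=0$, a contradiction. Thus $\mathfrak{L}=0$, and Proposition 1 gives condition 4. $\square$

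\medskip
\textbf{Remark.} The form $\Delta_B$ may be degenerate, so observables and instruments are covered as well. The case $\dim Z_B=2$, $\Delta_B=0$ with invertible $K$ corresponds to Theorem 1 of \cite{hp}. Zeros of $f$ outside $(\mathrm{Ker}\,K)^\perp$ play no role. For example, in one mode with $K(x,y)=(x,0)$, only the overlaps of the wave function $\psi$ with its translates matter, so any strictly positive $\psi$ gives an extreme channel.

\medskip
The \textit{photon-added} attenuators, amplifiers and phase conjugators of \cite{sw} are the one-mode channels with $K=\kappa\,\mathrm{diag}(1,\pm1)$, $\kappa>0$, $c=|1-\det K|\neq0$, whose environment is in the number state $|n\rangle$. For them
\[
f(z)=L_n(c|z|^2/2)\,e^{-c|z|^2/4},
\]
where the Laguerre polynomial $L_n$ has $n$ positive roots. Since $\mathrm{Ker}\,K=0$, the conjecture of \cite{sw} fails in every case.

\medskip
\textbf{Corollary 2.} \textit{No photon-added channel with $n\geq1$ is extreme.}

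\medskip
This behaviour is typical. Fix $K$ and let $d=\dim(M\cap Z_1)$; for nondegenerate $\Delta_B$ this is $\mathrm{Rank}\,K-\dim Z_0$. Fix also the scalars $W_D(z)$, $z\in Z_0$, so that pure continuous noise states are given by unit vectors $\psi$ of the Schr\"odinger representation. Let $\mathcal{E}$ be the set of those $\psi$ for which $\Phi$ is extreme. We write $\phi_{u,v}(z)=\langle u|W(z)v\rangle$ and $\phi_u=\phi_{u,u}$.

\medskip
\textbf{Proposition 2.} \textit{The set $\mathcal{E}$ is the whole unit sphere if $d=0$, a dense $G_\delta$ subset if $d=1$, and a nowhere dense subset if $d\geq2$.}

\textit{Proof.} By Theorem 2, $\psi\in\mathcal{E}$ if and only if $\phi_\psi$ has no zeros on $M\cap Z_1$. This settles $d=0$. Note that $\phi_\psi$ depends continuously on $\psi$ in the uniform norm, and that normalization does not affect zeros. Let $R(e)$ be the generator of the group $W(te)$.

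Let $d=1$ and $M\cap Z_1=\mathbb{R}e$. Having no zeros $te$ with $|t|\leq n$ is an open condition, so $\mathcal{E}$ is a $G_\delta$ set. Realize $R(e)$ as multiplication by $q$ in $L^2(\mathbb{R};\mathcal{K})$, and take $\psi$ with compact support. For $\varepsilon>0$ and $b$ to the right of the support, add to $\psi$ the function $\sqrt{\varepsilon}\,e^{-(q-b)/2}1_{\{q>b\}}$ times a unit vector of $\mathcal{K}$. The characteristic function at $te$ becomes $\phi_\psi(te)+\varepsilon e^{ibt}/(1-it)$. A zero requires $t\neq0$ and $\varepsilon e^{ibt}=(it-1)\phi_\psi(te)$, which confines $(\varepsilon,b)$ to countably many smooth curves. So there is no zero for almost all $(\varepsilon,b)$, and $\mathcal{E}$ is dense.

Let $d\geq2$, and let $P\subseteq M\cap Z_1$ be a plane with a basis $e_1,e_2$. Take a unit vector $\psi$ in the Schwartz space and put $v_j=R(e_j)\psi-\langle\psi|R(e_j)\psi\rangle\psi$. These vectors are orthogonal to $\psi$. They are independent over $\mathbb{R}$, because $R(e)$ has no eigenvectors for $e\neq0$. Their complex span contains a vector $\theta$ for which the numbers $c_j=\langle v_j|\theta\rangle$ are independent over $\mathbb{R}$: this is clear if the span has dimension two, and otherwise $\theta=v_1$ will do. For $z=t_1e_1+t_2e_2$,
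\[
\phi_{\psi,\theta}(z)=i(c_1t_1+c_2t_2)+o(|z|).
\]
Hence $\phi_{\psi,\theta}$ has winding number $\pm1$ along a small circle $\Gamma\subset P$ around $0$. Put $\psi'=\psi+\varepsilon W(-w)\theta$ with $\varepsilon>0$ and $w\in P$. All functions $\phi_{u,v}$ vanish at infinity, so
\[
\phi_{\psi'}(w+z)=\varepsilon e^{\frac i2\Delta_K(w,z)}\phi_{\psi,\theta}(z)+o(1),\qquad w\to\infty,
\]
uniformly in $z\in\Gamma$. For large $w$ the function $\phi_{\psi'}$ therefore has winding number $\pm1$ along $w+\Gamma$. This property is stable under small changes of $\psi'$ and forces a zero in $P$. As $\varepsilon$ is arbitrary, the complement of $\mathcal{E}$ contains a dense open set. $\square$

\section{The case of Gaussian channels}

We return to arbitrary phase spaces $Z_A,Z_B$. The channel (\ref{lin}) is \textit{Gaussian} if
\[
f(z)=\exp\bigl(il(z)-\tfrac12\mu(z,z)\bigr),
\]
where $l$ is a real linear functional and $\mu\geq0$ is a real symmetric bilinear form. Such a function is a state if and only if
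\begin{equation}
\Delta_K(z,z')^2\leq4\mu(z,z)\mu(z',z'),\qquad z,z'\in Z_B. \label{adm}
\end{equation}
The noise is \textit{minimal} if no other form $\mu'$ with $0\leq\mu'\leq\mu$ satisfies (\ref{adm}).

\medskip
\textbf{Theorem 3.} \textit{If a Gaussian channel $\Phi$ has minimal noise, then $\Phi$ and all the channels $\pi\circ\Phi$ are extreme. Otherwise none of them is extreme.}

\textit{Proof.} Let the noise be minimal. We first identify $W_D$ as a Fock representation, following \cite{mv}. Let $H$ be the real Hilbert space obtained from $(Z_B,\mu)$ by factoring out the null vectors and completing. By (\ref{adm}), $\Delta_K(z,z')=2\mu(z,Jz')$ for a skew-adjoint contraction $J$ in $H$. The partial isometry in the polar decomposition of $J$ commutes with $|J|$. So the form $\mu'(z,z')=\mu(z,|J|z')\leq\mu$ also satisfies (\ref{adm}), by the Cauchy--Schwarz inequality. Minimality gives $|J|=I$, i.e.\ $J^2=-I$.

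Thus $H$ is a complex Hilbert space, with $J$ as multiplication by $i$ and with the inner product $(z,z')=\mu(z,z')-\frac i2\Delta_K(z,z')$. The Weyl relations give
\[
\langle\psi_z|\psi_{z'}\rangle=\overline{f(z)}f(z')\,e^{(z,z')} .
\]
Hence $\mathcal{H}_D$ is the Fock space over $H$, and $\psi_z$ is a nonzero multiple of the exponential vector of $z$. By Lemma 3 of the Appendix, $\beta$ is injective on all of $\mathfrak{B}(\mathcal{H}_D)$. Proposition 1 now shows that every $\pi\circ\Phi$, and therefore $\Phi$, is extreme.

Suppose that (\ref{adm}) holds for some $\mu'\leq\mu$, $\mu'\neq\mu$. Put $\nu=\mu-\mu'$, choose $z_0$ with $\nu(z_0,z_0)=1$, and let $\ell=\nu(z_0,\cdot)$. The form $\mu-\ell\otimes\ell$ dominates $\mu'$, so together with $l$ it defines a Gaussian state $f_0$. Then $f$ is the mean of the states
\[
f_\pm(z)=f_0(z)\sqrt{2/\pi}\int_0^\infty e^{\pm it\ell(z)-t^2/2}\,dt,
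\]
which differ at $z_0$. So $f$ is not pure, and Theorem 1 applies. $\square$

\section{The case of infinitely many modes}

Let $Z$ be the space of square-summable sequences $z=(z_0,z_1,\dots)$ with $z_j=(x_j,y_j)\in\mathbb{R}^2$. Let $W(z)=\exp i\sum_j(x_jq_j+y_jp_j)$ act in the Fock space $\mathcal{F}=\bigotimes_{j\geq0}L^2(\mathbb{R})$, the product being taken along the vacuum $h(t)=\pi^{-1/4}e^{-t^2/2}$. For a unit vector $\psi\in\mathcal{F}$, the balanced beam splitter with environment $\psi$ is the linear channel
\begin{equation}
\Phi[W(z)]=\phi_\psi(z/\sqrt2)\,W(z/\sqrt2). \label{bs}
\end{equation}
Here $K$ is invertible, $\Delta_K=\Delta/2$ is nondegenerate and $f$ is pure. The representation $U(z)=W(z/\sqrt2)\otimes W(z/\sqrt2)$ is unitarily equivalent to $W(z)\otimes I$, so (\ref{bs}) extends to a normal channel on $\mathfrak{B}(\mathcal{F})$.

\medskip
\textbf{Theorem 4.} \textit{There is a unit vector $\psi\in\mathcal{F}$ such that $\phi_\psi$ has no zeros on $Z$, but the normal channel (\ref{bs}) is not extreme. As a channel from $\mathfrak{A}(Z,\Delta)$ to itself it is extreme.}

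\textit{Proof.} The last assertion follows from the first and Theorem 1, since $\mathfrak{S}_a$ is spanned by $W(-a)$.

We shall arrange that a zero of $\phi_\psi$ would require a prescribed character of a lattice in $\ell^2$ to extend continuously to $\ell^2$. Such extensions need not exist (cf.\ \cite{ban}), but the character can still be realized by a bounded measurable function of the positions. The building blocks are two functions whose characteristic functions were shown to have no zeros by Gr\"ochenig, Jaming and Malinnikova \cite{gjm}.

In one mode,
\[
\phi_{u,v}(x,y)=\int\overline{u(t-y/2)}\,v(t+y/2)\,e^{ixt}\,dt .
\]
Write $z=(z_0,z')$ and $\mathcal{F}=L^2(\mathbb{R})\otimes\mathcal{F}'$, and put $\lambda_j=\sqrt j$ for $j\geq1$. We treat the modes $j\geq1$ first.

\medskip
\textbf{Lemma 1.} \textit{There are a unit vector $\eta\in\mathcal{F}'$ and constants $m_j$, $m_0=1$, such that $\phi_\eta$ has no zeros, and the vectors $\eta^0=\eta$, $\eta^j=e^{-i\lambda_jp_j}\eta$ $(j\geq1)$ satisfy}
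\[
|\phi_{\eta^i,\eta^j}|\leq m_im_j|\phi_\eta|,\qquad i,j\geq0 .
\]

\textit{Proof.} For $k\geq1$ let $h_k$ be the normalization of $\exp\bigl(-k(e^{t/\sqrt k}-1-t/\sqrt k)\bigr)$. The latter function is bounded by $e^{1-|t|}$ and tends to $e^{-t^2/2}$ as $k\to\infty$. So $h_k\to h$ in $L^2$. The substitution $s=e^{t/\sqrt k}$ gives
\[
\phi_{h_k}(x,y)=c_k\,\Gamma(2k+i\sqrt k\,x)\Bigl(2k\cosh\frac{y}{2\sqrt k}\Bigr)^{-2k-i\sqrt k\,x},\qquad c_k>0 .
\]
This function has no zeros, and $|\phi_{h_k}(x,y+\lambda)|\leq e^{\sqrt k|\lambda|}|\phi_{h_k}(x,y)|$.

Choose $k_j$ with $\|h_{k_j}-h\|\leq2^{-j}$. Then $\eta=\bigotimes_{j\geq1}h_{k_j}$ is a unit vector of $\mathcal{F}'$, and $\phi_\eta(z')=\prod_j\phi_{h_{k_j}}(z_j)$. The product is nonzero because $|1-\phi_{h_{k_j}}(z_j)|\leq2^{1-j}+|z_j|^2/4$. Up to a phase, $\phi_{\eta^i,\eta^j}$ is $\phi_\eta$ with $y_i$ and $y_j$ shifted by $\lambda_i$ and $-\lambda_j$ (no shift for the index $0$). So we can take $m_j=e^{\sqrt{k_j}\lambda_j}$. $\square$

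\medskip
In the mode $j=0$ we use $g(t)=te^{-t}1_{\{t\geq0\}}$. With $\zeta=2-ix$,
\begin{equation}
\phi_g(x,y)=e^{-|y|+ix|y|/2}\,\frac{2+|y|\zeta}{\zeta^3},\qquad
|\phi_g(x,y)|\geq e^{-|y|}\max\Bigl\{\frac{2}{|\zeta|^3},\frac{|y|}{|\zeta|^2}\Bigr\}. \label{g}
\end{equation}
Let $d_0=0$, and let the increments $d_{j+1}-d_j$ be alternately $2$ and $2\sqrt2$. Given a smooth function $\chi\geq0$ supported in $[0,1]$, put $u_0=g$ and $u_j(t)=\chi(t+d_j)$ for $j\geq1$. The supports of the $u_j$ are at distance at least $1$ from each other. Hence
\begin{equation}
\phi_{u_i,u_j}=0\ \text{ if }i\neq j,\ |y|\leq1;\qquad
\phi_{u_j}=0\ \text{ if }j\geq1,\ |y|\geq1. \label{supp}
\end{equation}
Also $\phi_{u_j}(x,y)=e^{-id_jx}\phi_\chi(x,y)$ for $j\geq1$. The function $\phi_\chi$ decays rapidly in $x$, uniformly in $y$. So the maximum $Q=\max|\phi_\chi/\phi_g|$ is attained, at a point $z_*=(x_*,y_*)$ with $|y_*|<1$.

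\medskip
\textbf{Lemma 2.} \textit{There is a constant $C$ such that $\chi$ can be chosen with arbitrarily large $Q$ and with}
\[
|\phi_{u_i,u_j}|\leq Ce^{2d_i+2d_j}|\phi_g|,\qquad i\neq j .
\]

\textit{Proof.} Let $\chi_0(t)=\max\{0,\frac14-|t-\frac12|\}$. Then
\[
|\phi_{\chi_0}(x,0)|=\frac{x-4\sin(x/4)}{x^3}\sim x^{-2},\qquad x\to\infty,
\]
while $|\phi_g(x,0)|\sim2x^{-3}$. So $\phi_{\chi_0}/\phi_g$ is unbounded. Let $\chi$ be the convolution of $\chi_0$ with a smooth probability density supported in $[-\delta,\delta]$, $\delta<\frac14$. As $\delta\to0$ we have $\phi_\chi\to\phi_{\chi_0}$ pointwise, so $Q\to\infty$. At the same time $\|\chi\|_\infty$, $\|\chi'\|_\infty$ and $\|\chi''\|_1$ do not exceed $4$.

For $i\neq j$, the number $|\phi_{u_i,u_j}(x,y)|$ is the modulus of the Fourier transform at $x$ of a function $G(t)=\chi(t)u(t+b)$. Here $u$ is $g$ or $\chi$, and $|b|=|y+d_j-d_i|$. On the interval $[b,b+1]$, the suprema of $|u|$ and $|u'|$ and the variation of $u'$ are $O((1+|b|)e^{-|b|})$, uniformly in $\delta$. Denoting by $\|G''\|$ the total variation norm, we obtain
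\[
|\zeta|^2|\phi_{u_i,u_j}(x,y)|\leq4\|G\|_1+\|G''\|\leq C_1(1+|b|)e^{-|b|},
\]
with $C_1$ independent of $\delta$. For $|y|\geq1$ the right side is at most $2C_1e^{2d_i+2d_j}|y|e^{-|y|}$, and (\ref{g}) gives the claim. For $|y|\leq1$ it follows from (\ref{supp}). $\square$

\medskip
We can now define $\psi$. Choose $r_j>0$ with
\[
\sum_{j\geq1}r_j=1,\qquad\Sigma:=\sum_{j\geq1}\sqrt{r_j}\,m_je^{2d_j}<\infty .
\]
Then choose $\chi$ by Lemma 2 so that $\varepsilon=1/Q$ satisfies $C(2\sqrt\varepsilon\,\Sigma+\varepsilon\Sigma^2)<1$. Up to normalization, which we suppress, our vector is the orthogonal sum
\[
\psi=g\otimes\eta+\sum_{j\geq1}\sqrt{\varepsilon r_j}\;u_j\otimes\eta^j .
\]

\textit{The function $\phi_\psi$ has no zeros.} If $|y_0|\geq1$, then (\ref{supp}) and Lemmas 1 and 2 give
\[
\Bigl|\frac{\phi_\psi(z)}{\phi_g(z_0)\phi_\eta(z')}-1\Bigr|\leq C(2\sqrt\varepsilon\,\Sigma+\varepsilon\Sigma^2)<1 .
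\]
If $|y_0|\leq1$, only the diagonal terms survive. Since $\phi_{\eta^j}(z')=e^{i\lambda_jx_j}\phi_\eta(z')$,
\begin{equation}
\phi_\psi(z)=\phi_\eta(z')\Bigl[\phi_g(z_0)+\varepsilon\phi_\chi(z_0)\sum_{j\geq1}r_je^{i(\lambda_jx_j-d_jx_0)}\Bigr]. \label{diag}
\end{equation}
Suppose that the bracket vanishes. We have $\varepsilon|\phi_\chi|\leq|\phi_g|$ and $\phi_g\neq0$. So all the numbers $e^{i(\lambda_jx_j-d_jx_0)}$ must have one and the same value $\theta$.

Since $\sum x_j^2<\infty$ and $\sum1/j=\infty$, there is a subsequence along which $j(x_j^2+x_{j+1}^2+x_{j+2}^2)\to0$. Along it, the numbers $e^{-id_jx_0}$, $e^{-id_{j+1}x_0}$ and $e^{-id_{j+2}x_0}$ all tend to $\theta$. Therefore $e^{2ix_0}=e^{2\sqrt2\,ix_0}=1$, which gives $x_0=0$ and $\theta=1$. But $\phi_g(0,y_0)>0$ and $\phi_\chi(0,y_0)\geq0$, so the bracket is positive, a contradiction.

\textit{The normal channel is not extreme.} At the point $z_*$ we have $|\phi_g(z_*)|=\varepsilon|\phi_{u_j}(z_*)|$ for every $j\geq1$. So the numbers $\omega_j=-\phi_g(z_*)/(\varepsilon\phi_{u_j}(z_*))$ have modulus one, and
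\begin{equation}
\phi_g(z_*)+\varepsilon\sum_{j\geq1}r_j\omega_j\phi_{u_j}(z_*)=0. \label{zero}
\end{equation}
For real sequences $t=(t_j)_{j\geq1}$ with $|t_j|<\lambda_j/2$ for all but finitely many $j$, put
\[
F(t)=\prod_{j\geq1}\omega_j^{\lfloor t_j/\lambda_j+1/2\rfloor}.
\]
Then $|F|=1$, and increasing $t_j$ by $\lambda_j$ multiplies $F$ by $\omega_j$.

Realize $\mathcal{F}'\otimes\mathcal{F}'$ as the $L^2$ space of the vacuum distribution of the positions $q_j^A,q_j^D$, $j\geq1$. The differences $q_j^D-q_j^A$ are standard Gaussian variables, and $\sum_je^{-\lambda_j^2/8}<\infty$. By the Borel--Cantelli lemma, $T=F(q^D-q^A)$ is defined almost everywhere, so it is a unitary multiplication operator. It satisfies
\[
e^{i\lambda_jp_j^D}\,T\,e^{-i\lambda_jp_j^D}=\omega_jT,\qquad\text{whence}\qquad T_{\eta^j,\eta^j}=\omega_jT_{\eta,\eta}.
\]
Moreover, $T$ commutes with every $U(z)$, because $U(z)$ shifts $q^A$ and $q^D$ by the same amount. Consider the unitary operator
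\[
Y=W^A_0(-z_*)\otimes W^D_0(z_*)\otimes T,
\]
where the first two factors are Weyl operators of the zeroth modes of the input and of the environment. Their commutation phases with $U(z)$ cancel, so $Y\in U'$. Since $|y_*|<1$, the relations (\ref{supp}) and (\ref{zero}) give
\[
V^*YV=\Bigl[\phi_g(z_*)+\varepsilon\sum_{j\geq1}r_j\omega_j\phi_{u_j}(z_*)\Bigr]\,W^A_0(-z_*)\otimes T_{\eta,\eta}=0 .
\]
By (A2) the normal channel is not extreme, and Theorem 4 is proved. $\square$

\medskip
\textbf{Remark.} Repeat the construction with $\lambda_j=j$. The same argument shows that $\phi_\psi$ has no zeros on the dense subspace $Z_B\subset Z$ of finitely supported sequences, since there $\lambda_jx_j=0$ for large $j$. However, by (\ref{diag}) and (\ref{zero}), $\phi_\psi$ vanishes at the point $(z_*,z')\in Z$ with $y_j=0$, $e^{i\lambda_jx_j}=\omega_j$ and $|x_j|\leq\pi/j$. Restrict (\ref{bs}) to the CCR-algebra of $Z_B$, keeping $Z_A=Z$. The noise state of this channel is pure and nowhere zero, yet by Theorem 1 the channel is not extreme. So in infinite dimension purity and the absence of zeros do not suffice on the CCR-algebra either.

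The vectors $\psi$ in these examples have only finite smoothness, and we do not know whether very regular ones exist. For non-Gaussian noise and a single prescribed representation with infinitely many modes, we have no necessary and sufficient condition more explicit than (A2).

\section{Appendix}

We include proofs of two known facts used above. The first is the classical injectivity of the Berezin transform.

\medskip
\textbf{Lemma 3.} \textit{Let $e(z)$, $z\in H$, be the exponential vectors in the Fock space over $H$. If a bounded operator $X$ satisfies $\langle e(z)|Xe(z)\rangle=0$ on a dense subset of $H$, then $X=0$.}

\textit{Proof.} By continuity the equality holds on all of $H$. For $z,w\in H$, the entire function $(s,t)\mapsto\langle e(z+\bar sw)|Xe(z+tw)\rangle$ vanishes when $s=\bar t$, hence identically. Thus $\langle e(z)|Xe(z+w)\rangle=0$, and the exponential vectors are total. $\square$

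\medskip
The second is a form of Werner's theorem \cite{wer}; see also \cite{klsw}. We derive it from the dual form of Wiener's theorem (\cite{rud}, Chapter 7): every nonzero weak-$*$ closed translation invariant subspace of $L^\infty(\mathbb{R}^n)$ contains a character.

\medskip
\textbf{Lemma 4.} \textit{Let $W$ be the Schr\"odinger representation of $\mathbb{R}^{2s}$ in $\mathcal{H}$. Every nonzero weak-$*$ closed subspace $\mathfrak{L}\subseteq\mathfrak{B}(\mathcal{H})$ that is invariant under all the maps $\alpha_z[X]=W(z)^*XW(z)$ contains a Weyl operator.}

\textit{Proof.} Let $|z\rangle=W(z)|0\rangle$ be the coherent vectors. Put
\[
X^\flat(z)=\langle z|X|z\rangle,\qquad F^\sharp=\frac{1}{(2\pi)^s}\int F(z)\,|z\rangle\langle z|\,d^{2s}z .
\]
These are weak-$*$ continuous maps between $\mathfrak{B}(\mathcal{H})$ and $L^\infty(\mathbb{R}^{2s})$, and they intertwine $\alpha_z$ with translations. For the character $e_w(z)=e^{i\Delta(w,z)}$ we have
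\[
W(w)^\flat=e^{-|w|^2/4}e_w,\qquad e_w^\sharp=e^{-|w|^2/4}W(w).
\]
It follows that $(X^\flat)^\sharp$ is the average of $\alpha_z[X]$ over the standard Gaussian measure, since both expressions are weak-$*$ continuous in $X$ and agree on the Weyl operators.

Hence the weak-$*$ closed translation invariant space $\{F:F^\sharp\in\mathfrak{L}\}$ contains $X^\flat$ for every $X\in\mathfrak{L}$. By Lemma 3 this space is nonzero, so it contains some $e_w$. Then $W(w)\in\mathfrak{L}$. $\square$

\end{document}
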